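\documentclass[11pt,a4paper]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{reduction}[thm]{Sub-Lagrangian Reduction}
\newtheorem{polarization}[thm]{Polarization Lemma}
\newtheorem{splitting}[thm]{Splitting Principle}
\newtheorem{coefficient}[thm]{Coefficient Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathrm K}
\newcommand{\W}{\mathrm W}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\safelambda}{\texorpdfstring{$\lambda$}{lambda}}

\title{A short proof that symmetric representation rings are $\lambda$-rings}
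\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Zibrowius proved that the Grothendieck--Witt ring of representations of an affine algebraic group scheme over a field of characteristic not two is a (special) $\lambda$-ring. We give a short proof in which Gaussian elimination takes the place of the representation theory of orthogonal groups. It works in every characteristic.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be an affine algebraic group scheme over a field. The classical proof that its representation ring is a $\lambda$-ring has three ingredients \cite{SGA6,Ser68}. Every representation $V$ is pulled back from $\GL(V)$. The representation ring of $\GL(V)$ embeds into that of the diagonal torus. On the torus, $V$ is a sum of lines.

In this note we make the same argument work for the symmetric representation ring $\GW(G)$, the Grothendieck--Witt ring of representations carrying an invariant non-degenerate symmetric bilinear form.

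\begin{thm*}
Let $G$ be an affine algebraic group scheme over any field. Exterior powers give well-defined operations on $\GW(G)$, and with these operations $\GW(G)$ is a $\lambda$-ring.
\end{thm*}

In characteristic not two this is the main theorem of Zibrowius \cite{Zib15}; for trivial $G$ it goes back to McGarraghy \cite{McG02}. The extensions to schemes by Zibrowius \cite{Zib14} and by Fasel and Haution \cite{FH25} take it as an input, and we know of no earlier proof besides the original one. That proof reduces to products of split orthogonal groups. It then uses a structure theorem for Grothendieck--Witt groups of representation categories, the classification of the simple modules of $\mathrm{SO}_m$ and $\mathrm O_m$, an analysis of the restriction from $\mathrm{SO}_{2n+1}$ to $\mathrm O_{2n}$, and a computation for extensions of tori by $\Z/2$. None of these is needed here.

The obstacle to the classical argument is that $\GL(V)$ does not preserve the form on $V$. It does, however, satisfy $\form{gx}{y}=\form{x}{g^*y}$, where $g^*$ is the adjoint of $g$. So we consider all $\GL(V)$-modules with a form obeying this rule. Such forms become invariant when pulled back to $G$. Moreover, the diagonal torus $T$ of an \emph{orthogonal} basis of $V$ consists of self-adjoint elements. We obtain maps
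\[
\GW(G)\longleftarrow\GW(\GL(V),*)\longrightarrow\GW(T,*),
\]
and on the right $V$ is an orthogonal sum of lines. What has to be shown is that the right-hand map is injective. The reason is that an isotropic vector of highest weight lies in a totally isotropic submodule.

\paragraph{Sources.}
Replacing an orthogonal group by a unitary group with involution is a device from Real $\K$-theory, used by Atiyah and Segal \cite{AS69}. The closest earlier work is its algebraic version, due to Hornbostel, Rohrbach and Zibrowius \cite[\S2]{HRZ23}. In characteristic not two, they compute the Grothendieck--Witt rings of a class of split reductive groups with involution that includes $\GL_n$ and its torus. In that case our injectivity statement can also be deduced from their description by simple modules, which rests on the structure theorem mentioned above. What we add is the application to the theorem, and a direct proof of injectivity.

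The forms we use are known in representation theory as contravariant forms, and Lemma~\ref{lem:coefficient} is the standard big cell computation of highest weight theory (cf.\ \cite[II.2]{Jan03}). Section~\ref{sec:pre} condenses the argument of \cite[\S2]{Zib15}. That the product axiom for $\lambda$-rings is redundant was observed by K\"ock and Turner \cite[Proposition~4.1]{KT26}. We include proofs of all these ingredients.

\paragraph{Outline.}
Section~\ref{sec:sym} contains the definitions, and Section~\ref{sec:pre} constructs the operations. Section~\ref{sec:lambda} reduces the theorem to the injectivity statement and then proves that statement.

\paragraph{Notation and conventions.}
The ground field $F$ is arbitrary. Representations, also called modules, are finite-dimensional. Formulas involving elements of a group scheme are meant for points with values in any commutative $F$-algebra. As in \cite{Zib15}, ``$\lambda$-ring'' means ``special $\lambda$-ring''.

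A \define{symmetric space} is a finite-dimensional vector space with a non-degenerate symmetric bilinear form. The Witt group $\W(F)$ is the Grothendieck group of symmetric spaces modulo those that contain a subspace $L=L^\perp$. We use two textbook facts, valid in every characteristic \cite[\S\S1--2]{EKM08}.
\begin{itemize}
\item[(F1)] A symmetric space containing a vector $v$ with $\form vv\neq0$ has an orthogonal basis.
\item[(F2)] A non-zero symmetric space whose class in $\W(F)$ vanishes contains a vector $v\neq0$ with $\form vv=0$.
\end{itemize}

\section{Symmetric representations}\label{sec:sym}

A \define{$*$-group} is an affine algebraic group scheme $G$ over $F$ with a morphism of $F$-schemes $G\to G$, $g\mapsto g^*$, such that $(gh)^*=h^*g^*$ and $g^{**}=g$. Homomorphisms of $*$-groups are required to commute with $*$. A \define{symmetric $G$-module} is a symmetric space $M$ with a $G$-module structure such that
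\begin{equation}\label{eq:adjoint}
\form{gx}{y}=\form{x}{g^*y}.
\end{equation}
Every $G$ is a $*$-group via $g^*=g^{-1}$, and then \eqref{eq:adjoint} says that the form is invariant.

Symmetric modules are closed under orthogonal sums and tensor products. We write $\overline M$ for $M$ with the negated form. If $N\subset M$ is a submodule, then so is $N^\perp$, by \eqref{eq:adjoint}. We call the submodule $N$ a \define{sub-Lagrangian} if $N\subset N^\perp$, and a \define{Lagrangian} if $N=N^\perp$.

We let $G$ act on the dual $L^\vee$ of a module $L$ by $(g\alpha)(a)=\alpha(g^*a)$. For a Lagrangian $L\subset M$, the form then identifies the modules $M/L$ and $L^\vee$. Any module $L$ is a Lagrangian in the \define{hyperbolic module}
\[
H(L):=L\oplus L^\vee,\qquad \form{(a,\alpha)}{(b,\beta)}:=\alpha(b)+\beta(a).
\]

\begin{defn}
The abelian group $\GW(G,*)$ has a generator $[M]$ for each isometry class of symmetric $G$-modules. The relations are $[M\perp M']=[M]+[M']$, and $[M]=[H(L)]$ whenever $L$ is a Lagrangian of $M$. For $g^*=g^{-1}$ we write $\GW(G)$; this is the group considered in \cite{Zib15}.
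\end{defn}

The second relation says that symmetric modules with isomorphic Lagrangians have the same class. If $L$ is a Lagrangian of $M$, then $L\otimes M'$ is one of $M\otimes M'$, so the tensor product makes $\GW(G,*)$ a commutative ring.

Let $\K(G)$ be the Grothendieck group of the abelian category of $G$-modules. For a submodule $N$ of any module $L$, both $H(L)$ and $H(N)\perp H(L/N)$ have the Lagrangian $N\oplus(L/N)^\vee$. Hence $H$ induces a group homomorphism $H\colon\K(G)\to\GW(G,*)$. Since the diagonal is a Lagrangian of $M\perp\overline M$, we have
\begin{equation}\label{eq:negative}
[M]+[\overline M]=H[M].
\end{equation}
The following lemma is standard (cf.\ \cite[Lemma~5.3]{QSS79}).

\begin{reduction}\label{lem:reduction}
If $N$ is a sub-Lagrangian of $M$, then $Q:=N^\perp/N$ with the induced form is a symmetric module, and $[M]=[Q]+H[N]$.
\end{reduction}

\begin{proof}
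The induced form is non-degenerate because $N^{\perp\perp}=N$. The diagonal map embeds $N^\perp$ into $M\perp\overline Q$ as a sub-Lagrangian of half the dimension, hence as a Lagrangian. So $[M]+[\overline Q]=H[N^\perp]$. Subtract equation \eqref{eq:negative} for $Q$.
\end{proof}

\section{The pre-\safelambda-structure}\label{sec:pre}

A \define{pre-$\lambda$-ring} is a commutative ring $R$ with maps $\lambda^n\colon R\to R$ for $n\geq0$ such that $\lambda^0x=1$, $\lambda^1x=x$, and the series $\lambda_t(x):=\sum_n\lambda^n(x)t^n$ satisfy $\lambda_t(x+y)=\lambda_t(x)\lambda_t(y)$. A \define{$\lambda$-homomorphism} is a ring homomorphism commuting with all $\lambda^n$.

For a symmetric module $M$, we give $\Lambda^nM$ the form
\[
\form{x_1\wedge\dots\wedge x_n}{y_1\wedge\dots\wedge y_n}:=\det\bigl(\form{x_i}{y_j}\bigr).
\]
It is symmetric and satisfies \eqref{eq:adjoint}. It is non-degenerate because a pair of dual bases of $M$ induces a pair of dual bases of $\Lambda^nM$.

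\begin{prop}\label{prop:pre}
For every $*$-group $G$, there is a unique pre-$\lambda$-ring structure on $\GW(G,*)$ with $\lambda^n[M]=[\Lambda^nM]$. Pullback along a homomorphism of $*$-groups is a $\lambda$-homomorphism.
\end{prop}

\begin{proof}
We need only check that the map $M\mapsto\sum_n[\Lambda^nM]t^n$, with values in the multiplicative group $1+t\,\GW(G,*)[[t]]$, respects the two defining relations.

\medskip\noindent\textbf{Step 1: Orthogonal sums.}
The canonical isomorphism
\[
\textstyle\bigoplus_i\Lambda^iM\otimes\Lambda^{n-i}M'\longrightarrow\Lambda^n(M\perp M')
\]
is an isometry for the orthogonal sum on the left. Indeed, the relevant matrices $(\form{x_i}{y_j})$ are block diagonal with two blocks. If the blocks are square, the determinant is the product of their determinants. Otherwise it is zero.

\medskip\noindent\textbf{Step 2: Lagrangians.}
Let $L$ be a Lagrangian of $M$. It suffices to express $[\Lambda^nM]$ in terms of $L$ alone. Filter $\Lambda^nM=E^0\supset\dots\supset E^{n+1}=0$, where $E^i$ is the submodule spanned by the products $x_1\wedge\dots\wedge x_n$ with $x_1,\dots,x_i\in L$. Lifting from $L^\vee=M/L$ to $M$ and multiplying gives well-defined module maps
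\[
Q_i:=\Lambda^iL\otimes\Lambda^{n-i}L^\vee\longrightarrow E^i/E^{i+1}.
\]
They are bijective, as one sees by extending a basis of $L$ to a basis of $M$.

The submodules $E^i$ and $E^{n+1-i}$ are orthogonal, because an $n\times n$ matrix with an $i\times(n+1-i)$ block of zeros is singular. Their dimensions are complementary, because $\dim Q_j=\dim Q_{n-j}$. Thus $(E^i)^\perp=E^{n+1-i}$. Put $k=\lfloor n/2\rfloor$ and apply Lemma~\ref{lem:reduction} to $E^{k+1}$:
\[
[\Lambda^nM]=\sum_{i>k}H[Q_i]+
\begin{cases}0&\text{if }n=2k+1,\\ [Q_k]&\text{if }n=2k.\end{cases}
\]
In the second case, the form on $Q_k$ is computed by determinants with a $k\times k$ block of zeros in the upper left corner. Its value on $a_1\wedge\dots\wedge a_k\otimes\alpha_1\wedge\dots\wedge\alpha_k$ and $b_1\wedge\dots\wedge b_k\otimes\beta_1\wedge\dots\wedge\beta_k$ is therefore $(-1)^k\det(\beta_j(a_i))\det(\alpha_i(b_j))$. This too depends only on $L$.
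\end{proof}

\section{The \safelambda-structure}\label{sec:lambda}

\subsection{\safelambda-rings}

We recall the definition from \cite[Expos\'e~V, \S2]{SGA6}. For a commutative ring $R$, the set $\Lambda(R):=1+tR[[t]]$ carries a universal pre-$\lambda$-ring structure, functorial in $R$. Its addition is the multiplication of power series, its unit is $1+t$, and its operations satisfy
\begin{equation}\label{eq:universal}
\lambda^j\Bigl(\prod_{i=1}^n(1+l_it)\Bigr)=\prod_{i_1<\dots<i_j}(1+l_{i_1}\cdots l_{i_j}t)
\qquad(l_1,\dots,l_n\in R).
\end{equation}
A pre-$\lambda$-ring $R$ is a \define{$\lambda$-ring} if $\lambda_t\colon R\to\Lambda(R)$ is a $\lambda$-homomorphism.

Call an element $x$ of a pre-$\lambda$-ring \define{special} if $\lambda_t(\lambda^jx)=\lambda^j(\lambda_tx)$ for all $j\geq0$. By functoriality, $\lambda$-homomorphisms preserve special elements, and an element is special if its image under an injective $\lambda$-homomorphism is.

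In $\GW(G,*)$, any sum $x=l_1+\dots+l_n$ of classes of one-dimensional symmetric modules is special. Indeed, $\lambda_tx=\prod_i(1+l_it)$. So $\lambda^jx$ is the sum of the one-dimensional classes $l_{i_1}\cdots l_{i_j}$, and $\lambda_t(\lambda^jx)$ is the right-hand side of \eqref{eq:universal}.

The next lemma is a version for generators of \cite[Proposition~4.1]{KT26}.

\begin{polarization}\label{lem:polarization}
Suppose that a pre-$\lambda$-ring $R$ is generated as a group by an additive submonoid $\Sigma$ of special elements. Then $R$ is a $\lambda$-ring.
\end{polarization}

\begin{proof}
Write $f$ for the additive map $\lambda_t\colon R\to\Lambda(R)$. It commutes with every $\lambda^j$ on $\Sigma$. Taking $j=0$ shows that $f$ preserves the unit. In any pre-$\lambda$-ring,
\[
xy=\lambda^2(x+y)-\lambda^2x-\lambda^2y.
\]
Hence $f$ preserves products of two elements of $\Sigma$, and by bilinearity it is a ring homomorphism. It follows that $x\mapsto\sum_jf(\lambda^jx)s^j$ and $x\mapsto\sum_j\lambda^j(fx)s^j$ are both group homomorphisms $R\to1+s\Lambda(R)[[s]]$. They agree on $\Sigma$, hence on $R$.
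\end{proof}

\subsection{Reduction to general linear groups}

Let $V$ be a symmetric space with an orthogonal basis. Taking adjoints with respect to the form makes $\GL(V)$ a $*$-group and $V$ a symmetric $\GL(V)$-module. Let $T\subset\GL(V)$ be the torus of diagonal matrices. As the basis is orthogonal, $d^*=d$ for all $d\in T$.

\begin{splitting}\label{thm:splitting}
The restriction $\GW(\GL(V),*)\to\GW(T,*)$ is injective.
\end{splitting}

The theorem of the introduction is the case $g^*=g^{-1}$ of the following consequence.

\begin{thm}\label{thm:main}
For every $*$-group $G$, the pre-$\lambda$-ring $\GW(G,*)$ of Proposition~\ref{prop:pre} is a $\lambda$-ring.
\end{thm}

\begin{proof}[Proof, assuming the Splitting Principle]
Let $\Sigma$ be the monoid of classes of those symmetric $G$-modules whose underlying space has an orthogonal basis. It generates $\GW(G,*)$: if $\mathbf 1$ is the unit module and $M$ is any symmetric module, then $[M\perp\mathbf 1]$ and $[\mathbf 1]$ lie in $\Sigma$ by (F1).

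Let $V$ be a symmetric $G$-module with an orthogonal basis. By \eqref{eq:adjoint}, the action $G\to\GL(V)$ is a homomorphism of $*$-groups. So we have $\lambda$-homomorphisms
\[
\GW(G,*)\longleftarrow\GW(\GL(V),*)\longrightarrow\GW(T,*),
\]
each taking $[V]$ to $[V]$. On the right, $[V]$ is special, being the sum of the classes of the coordinate lines. By injectivity it is special in the middle, and therefore also on the left. Now apply Lemma~\ref{lem:polarization}.
\end{proof}

\subsection{Representations of general linear groups}

It remains to prove the Splitting Principle. Use the basis to identify $\GL(V)$ with $\GL_n$. Every $T$-module $M$ is the direct sum of its weight spaces $M_\mu$, $\mu\in\Z^n$, where $d=\mathrm{diag}(d_1,\dots,d_n)$ acts on $M_\mu$ by $d^\mu:=\prod_id_i^{\mu_i}$. We order $\Z^n$ lexicographically. The \define{highest weight} of $M\neq0$ is the largest $\mu$ with $M_\mu\neq0$.

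A linear form $\phi$ on a $\GL_n$-module $M$ defines a map to the coordinate ring,
\[
c_\phi\colon M\to F[\GL_n],\qquad c_\phi(m)(g):=\phi(gm).
\]
It is equivariant for the action of $\GL_n$ on $F[\GL_n]$ by right translation.

\begin{coefficient}\label{lem:coefficient}
Let $M$ be a $\GL_n$-module with highest weight $\mu$, let $v\in M_\mu$, and let $\phi$ be a linear form on $M$ that vanishes on all other weight spaces. Then
\[
c_\phi(v)=\phi(v)f_\mu,
\]
where $f_\mu$ is a non-zero rational function on $\GL_n$ depending only on $\mu$.
\end{coefficient}

\begin{proof}
An upper unitriangular matrix $u$ acts on $M$ by a polynomial in its entries,
\[
\mathrm{id}+\sum_{a\neq0}\Bigl(\prod_{i<j}u_{ij}^{a_{ij}}\Bigr)\xi_a,
\qquad \xi_a\in\mathrm{End}_F(M).
\]
Conjugation by $d\in T$ multiplies $u_{ij}$ by $d_i/d_j$. Comparing coefficients, we get $d\xi_ad^{-1}=\prod_{i<j}(d_i/d_j)^{a_{ij}}\xi_a$. So each $\xi_a$ strictly raises weights, and $uv=v$. In the same way, for a lower unitriangular matrix $\ell$, the vector $\ell v-v$ involves only weights below $\mu$, so that $\phi(\ell v)=\phi(v)$. Therefore
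\[
\phi(\ell du\,v)=\phi(v)\,d^\mu.
\]
The generic matrix, with entries in the function field $F(\GL_n)$, has non-zero leading principal minors. Gaussian elimination over this field factors it as $\ell du$. Take $f_\mu:=d^\mu$ for this factorization.
\end{proof}

We first recover a classical fact (cf.\ \cite[Th\'eor\`eme~4]{Ser68}).

\begin{cor}\label{cor:characters}
An element of $\K(\GL_n)$ is zero if all its weight multiplicities are zero.
\end{cor}

\begin{proof}
Let $S$ be a simple module with highest weight $\mu$. Choose $v$ and $\phi$ as in the lemma with $\phi(v)=1$. Then $c_\phi$ identifies $S$ with the submodule of $F[\GL_n]$ generated by $f_\mu$. So non-isomorphic simple modules have different highest weights. In a non-trivial integer combination of them, the largest of these weights cannot cancel.
\end{proof}

\begin{proof}[Proof of the Splitting Principle~\ref{thm:splitting}]
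Distinct weight spaces of a symmetric $T$-module $M$ are orthogonal: for $v\in M_\mu$ and $v'\in M_\nu$, equation \eqref{eq:adjoint} reads $d^\mu\form{v}{v'}=d^\nu\form{v}{v'}$. So each $M_\mu$ is a symmetric space. If $L$ is a Lagrangian of $M$, then $L_\mu$ is a Lagrangian of $M_\mu$. Hence we have group homomorphisms
\begin{align*}
w_\mu\colon\GW(T,*)&\to\W(F),&[M]&\mapsto[M_\mu],\\
r_\mu\colon\GW(T,*)&\to\Z,&[M]&\mapsto\dim M_\mu,
\end{align*}
which take $H[L]$ to $0$ and to $2\dim L_\mu$, respectively.

Suppose that $x\in\GW(\GL(V),*)$ restricts to zero. By \eqref{eq:negative}, we can write
\[
x=[M]+H(y)
\]
with $M$ a symmetric $\GL(V)$-module and $y\in\K(\GL(V))$. Choose such an expression with $\dim M$ minimal.

We claim that $M=0$. If not, let $\mu$ be its highest weight. Applying $w_\mu$ to the restriction of $x$ gives $[M_\mu]=0$ in $\W(F)$. By (F2), there is a non-zero $v\in M_\mu$ with $\form vv=0$. Put $\phi:=\form{-}{v}$ and consider the submodule $P:=\ker c_\phi$ of $M$. Lemma~\ref{lem:coefficient} shows that $v\in P$. Evaluating at $g=1$ shows that $\phi$ vanishes on $P$, that is, $v\in P^\perp$. So $N:=P\cap P^\perp$ is a non-zero sub-Lagrangian. By Lemma~\ref{lem:reduction},
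\[
x=[N^\perp/N]+H(y+[N]),
\]
which contradicts minimality.

Thus $x=H(y)$. Applying the maps $r_\mu$ to its restriction, we find that all weight multiplicities of $y$ vanish. By Corollary~\ref{cor:characters}, $y=0$, and so $x=0$.
\end{proof}

\begin{thebibliography}{EKM08}

\bibitem[AS69]{AS69}
M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geometry \textbf{3} (1969), 1--18.

\bibitem[EKM08]{EKM08}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Colloquium Publications 56, American Mathematical Society, 2008.

\bibitem[FH25]{FH25}
J.~Fasel and O.~Haution, \emph{The stable Adams operations on Hermitian $K$-theory}, Geom. Topol. \textbf{29} (2025), 127--169.

\bibitem[HRZ23]{HRZ23}
J.~Hornbostel, H.~Rohrbach and M.~Zibrowius, \emph{Atiyah--Segal completion for the Hermitian $K$-theory of symplectic groups}, arXiv:2310.10824.

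\bibitem[Jan03]{Jan03}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem[KT26]{KT26}
B.~K\"ock and J.~Turner, \emph{Exterior power operations on relative $K$-theory}, arXiv:2607.09538.

\bibitem[McG02]{McG02}
S.~McGarraghy, \emph{Exterior powers of symmetric bilinear forms}, Algebra Colloq. \textbf{9} (2002), 197--218.

\bibitem[QSS79]{QSS79}
H.-G. Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem[Ser68]{Ser68}
J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968), 37--52.

\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Mathematics 225, Springer, 1971.

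\bibitem[Zib14]{Zib14}
M.~Zibrowius, \emph{The $\gamma$-filtration on the Witt ring of a scheme}, arXiv:1411.3198.

\bibitem[Zib15]{Zib15}
M.~Zibrowius, \emph{Symmetric representation rings are $\lambda$-rings}, New York J. Math. \textbf{21} (2015), 1055--1092; arXiv:1308.0796.

\end{thebibliography}

\end{document}
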